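\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ZP}{\mathbb{Z}_+}
\newcommand{\RP}{\mathbb{R}_+}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\as}{\ \text{a.s.}}
\newcommand{\tod}{\overset{\mathrm{d}}{\longrightarrow}}

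\title{A short proof of superdiffusivity for planar random walks
with polynomial space-time drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Da Costa, Menshikov, Shcherbakov and Wade found the almost-sure growth exponent
of a planar random walk whose horizontal drift is a product of powers of the
time and of the two coordinates, the vertical coordinate being a martingale.
We give a short proof of their theorem, under the same hypotheses. It uses the
Azuma--Hoeffding inequality and one convexity estimate for the vertical
coordinate; the rest of the argument is deterministic. The proof also shows that
the horizontal coordinate is asymptotic to a power of a path-sum of the vertical
one, which leads to a distributional limit that those authors anticipated.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We begin with the example behind the model. Let $Y$ be a diffusive martingale,
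and let $X$ be a process on the half-line whose step at time $n$ is
$\rho |Y_n|/(1+X_n)$ plus bounded noise. Da Costa, Menshikov, Shcherbakov \&
Wade~\cite{cmsw} proposed $(X,Y)$ as a tractable substitute for a planar walk
that is repelled by its own centre of mass. They proved that
$X_n = n^{3/4+o(1)}$, a.s., as one case of a theorem on a three-parameter
family of drifts.

Here is an heuristic for the exponent. The drifts in question have the form
$w_n (1+X_n)^{-\alpha}$, where $w_n \geq 0$ depends only on $n$ and $Y_n$.
Dropping the noise and making time continuous leaves the equation
$\dot x = w x^{-\alpha}$, which suggests that
\begin{equation}
\label{eq:heuristic}
X_n^{1+\alpha} \approx (1+\alpha) (w_0 + \cdots + w_{n-1}) .
\end{equation}
In the example $\alpha = 1$ and the sum has order $n^{3/2}$, whence the
exponent~$3/4$.

The obstacle to a proof is that $w_n$ is unbounded, so $X$ can make very large
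jumps when it is near~$0$. The argument of~\cite{cmsw}, which is the only earlier
proof that we know of, starts with the upper bound on $X$, and so must control
these jumps. It does this by a confinement estimate, followed by Taylor
expansions and two successive iterations for the moments of~$X$. For
$\alpha>0$ the lower bound is then deduced from the upper bound.

We reverse the order. Up to a diffusive error $X$ is non-decreasing, so its
\emph{present} value bounds its past values. When $\alpha \geq 0$, it therefore
bounds all the past drifts from below, and this gives the lower bound on $X$
at once. When $\alpha <0$, one further inequality is needed. The lower bound
forces the jumps to be eventually negligible relative to $X$, and
then~\eqref{eq:heuristic} follows from the mean value theorem. No confinement
estimate and no moments of $X$ are needed.

\section{Model and main results}
\label{sec:model}

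The setting is that of~\cite[\S 2]{cmsw}. Write $\ZP := \{0,1,2,\ldots\}$,
$\N := \{1,2,\ldots\}$, $\RP := [0,\infty)$, and $\Delta u_n := u_{n+1}-u_n$ for
any sequence~$u$. Fix $\alpha \in (-1,\infty)$, $\beta, \gamma \in \RP$, and
$\rho \in (0,\infty)$. Let $(X_n,Y_n)$, $n \in \ZP$, be a process in
$\RP \times \R$, adapted to a filtration $(\cF_n, n \in \ZP)$, with a non-random
starting point. With the convention $0^0 := 1$, put
\begin{equation}
\label{eq:w-def}
w_n := \frac{\rho |Y_n|^\gamma}{(1+n)^\beta}, \text{ and }
\Gamma_n := \sum_{m=0}^{n-1} w_m ,
\end{equation}
and define the innovations $\xi_{n+1} = (\xi^{(1)}_{n+1}, \xi^{(2)}_{n+1})$ by
\begin{equation}
\label{eq:dynamics}
\Delta X_n = w_n (1+X_n)^{-\alpha} + \xi^{(1)}_{n+1}, \text{ and }
\Delta Y_n = \xi^{(2)}_{n+1} .
\end{equation}
The hypotheses are that, for some $B \in \RP$ and $\delta \in (0,1)$, the
following hold a.s.\ for every $n \in \ZP$.
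\begin{description}
\item[(B)] \emph{Boundedness.} $\| \xi_{n+1} \| \leq B$.
\item[(M)] \emph{Conditional means.}
$0 \leq \Exp ( \xi^{(1)}_{n+1} \mid \cF_n ) \leq B \ind{X_n \leq B}$ and
$\Exp ( \xi^{(2)}_{n+1} \mid \cF_n ) = 0$.
\item[(E)] \emph{Vertical ellipticity.}
$\Pr ( | \xi^{(2)}_{n+1} | \geq \delta \mid \cF_n ) \geq \delta$.
\end{description}
Together, (B) and (E) force $B>0$. Let $\alpha^+ := \max(\alpha,0)$, and
introduce the exponents
\begin{equation}
\label{eq:exponents}
\vartheta := 1 + \frac{\gamma}{2} - \beta, \text{ and }
\chi := \frac{\vartheta}{1+\alpha} = \frac{2+\gamma-2\beta}{2+2\alpha} .
\end{equation}
Assertion~\eqref{eq:log-limit} below is Theorem~2.3 of~\cite{cmsw}. The
refinement~\eqref{eq:ratio-limit} is obtained on the way to it.

\begin{theorem}
\label{thm:main}
Assume \textup{(B)}, \textup{(M)}, \textup{(E)}, and
$1+\gamma > \alpha^+ + 2\beta$. Then
\begin{equation}
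\label{eq:log-limit}
\lim_{n \to \infty} \frac{\log X_n}{\log n} = \chi, \as
\end{equation}
Moreover,
\begin{equation}
\label{eq:ratio-limit}
\lim_{n \to \infty} \frac{X_n^{1+\alpha}}{\Gamma_n} = 1+\alpha, \as
\end{equation}
\end{theorem}

From~\eqref{eq:ratio-limit} we get the weak limit anticipated in Remarks~2.4(ii)
of~\cite{cmsw}.

\begin{corollary}
\label{cor:weak}
Under the hypotheses of Theorem~\ref{thm:main}, assume also that
$\Exp ( (\Delta Y_n)^2 \mid \cF_n ) \to \sigma^2$ in probability, for a constant
$\sigma >0$. Then, with $b$ a standard Brownian motion,
\[
n^{-\chi} X_n \tod \Bigl( (1+\alpha) \rho \sigma^\gamma
\int_0^1 t^{-\beta} |b_t|^\gamma \, \ud t \Bigr)^{1/(1+\alpha)} .
\]
\end{corollary}

\begin{remarks}
(i) The idea that $X^{1+\alpha}$ should track an additive functional is not new.
Menshikov \& Wade~\cite{mw} use the Doob decomposition of $X^{1+\alpha}$ for
drifts corresponding to $\beta=\gamma=0$. Bre\v{s}ar, da Costa, Mijatovi\'c \&
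Wade~\cite{bcmw} decompose $X^2$ for a diffusion model with $\alpha=1$, show that
the additive functional dominates, and obtain analogues of~\eqref{eq:log-limit}
and Corollary~\ref{cor:weak}. We take the power only after removing the
martingale part, so no second-order terms appear.

(ii) Two ingredients of Section~\ref{sec:X} are adapted
from~\cite[\S 4.3]{cmsw}. One is the splitting of $X$ into a monotone part and
a diffusive part. The other is the induction used there for $\alpha<0$, which we
condense into a single inequality in Lemma~\ref{lem:lower}. No result
of~\cite{cmsw} is assumed.
\end{remarks}

\begin{example}
The walk of Section~\ref{sec:intro} has $\alpha=\gamma=1$ and $\beta=0$. Here
$\chi = 3/4$, and~\eqref{eq:ratio-limit} says that
$X_n^2 \sim 2\rho \sum_{m<n} |Y_m|$, a.s.
\end{example}

\begin{example}
Let $\gamma=0$ and $\alpha^+ + 2\beta <1$. Then
$\Gamma_n \sim \rho n^\vartheta/\vartheta$, so~\eqref{eq:ratio-limit} becomes the
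strong law $n^{-\chi} X_n \to (\rho/\chi)^{1/(1+\alpha)}$, a.s. Transience for
drifts of this kind was studied by Menshikov \& Volkov~\cite{mv}. Strong laws of
the same form, under different hypotheses, are due to Menshikov \&
Wade~\cite{mw} for $\beta=0$, to Gradinaru \& Offret~\cite{go} for diffusions,
and to Ngoc \& Nguyen~\cite{nn} for walks in $\R^d$ with $\alpha<0$ (in our
notation) and non-degenerate noise.
\end{example}

Section~\ref{sec:Y} contains the probabilistic estimates, and
Section~\ref{sec:X} the pathwise argument that completes the proof of
Theorem~\ref{thm:main}. Appendix~\ref{sec:weak} is needed only for
Corollary~\ref{cor:weak}.

We write $u_n \sim v_n$ if $u_n/v_n \to 1$. The notation $u_n \leq n^{a+o(1)}$
means that, for each $\eps>0$, $u_n \leq n^{a+\eps}$ for all large~$n$. Likewise
$u_n \geq n^{a+o(1)}$ means that $u_n \geq n^{a-\eps}$ for all large~$n$, and
equality means both. How large $n$ must be may depend on the sample path.

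\section{Estimates for the vertical process}
\label{sec:Y}

All that we need to know about $Y$ is the following.

\begin{proposition}
\label{prop:w}
Assume \textup{(B)}, \textup{(M)}, \textup{(E)}, and $\vartheta>0$. Then, a.s.,
\begin{equation}
\label{eq:w-bounds}
w_n \leq n^{\vartheta-1+o(1)}, \qquad
\Gamma_{2n} - \Gamma_n \geq n^{\vartheta+o(1)}, \qquad
\Gamma_n = n^{\vartheta+o(1)} .
\end{equation}
\end{proposition}

For upper bounds we use the Azuma--Hoeffding inequality~\cite{azuma,hoeffding}:
if $M$ is a martingale with $|\Delta M_n| \leq K$ for all $n$, where $K>0$ is a
constant, then
\begin{equation}
\label{eq:azuma}
\Pr ( |M_n - M_0| \geq x \sqrt{n} ) \leq 2 \exp ( -x^2/(2K^2) ),
\text{ for } x >0, \ n \in \N .
\end{equation}
Taking $x = \log n$ and applying the Borel--Cantelli lemma, we see that any such
martingale satisfies
\begin{equation}
\label{eq:diffusive}
M_n^* := \max_{0 \leq m \leq n} |M_m| \leq n^{1/2+o(1)}, \as
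\end{equation}

For lower bounds we show that $Y$ is seldom close to~$0$. The next lemma is a
discrete form of the classical bound on expected occupation times that comes
from the It\^o--Tanaka formula (see~\cite[Ch.~VI]{ry}). It replaces the
stopping-time arguments of~\cite[Appendix~A]{cmsw}. Let
$L(n,h) := \sum_{m=0}^{n-1} \ind{|Y_m| \leq h}$.

\begin{lemma}
\label{lem:occupation}
Assume \textup{(B)}, \textup{(M)}, and \textup{(E)}. Then
$\Exp L(n,h) \leq 24 B \delta^{-3} h \sqrt{n}$ for all $n \in \N$ and $h \geq B$.
\end{lemma}
\begin{proof}
Let $f(y) := (h^2+y^2)^{1/2}$. Then $|f'| \leq 1$, while
$f''(y) = h^2 (h^2+y^2)^{-3/2}$ is positive everywhere and at least $1/(12h)$ on
$[-2h,2h]$. Since $|\Delta Y_m| \leq B \leq h$, Taylor's theorem gives
\[
f(Y_{m+1}) - f(Y_m) \geq f'(Y_m) \Delta Y_m
+ \frac{(\Delta Y_m)^2}{24h} \ind{|Y_m| \leq h} .
\]
By (M) and (E), $\Exp ( \Delta Y_m \mid \cF_m ) = 0$ and
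$\Exp ( (\Delta Y_m)^2 \mid \cF_m ) \geq \delta^3$. Taking expectations and
summing over $m<n$, we get
\[
\frac{\delta^3}{24h} \Exp L(n,h) \leq \Exp ( f(Y_n) - f(Y_0) )
\leq \Exp |Y_n - Y_0| \leq B \sqrt{n} ,
\]
where the last step uses Cauchy--Schwarz and the orthogonality of martingale
increments.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:w}]
The first bound in~\eqref{eq:w-bounds} follows from~\eqref{eq:diffusive} applied
to~$Y$. For the second, fix $\eps \in (0,1/2)$. By Lemma~\ref{lem:occupation} and
Markov's inequality,
\[
\Pr \bigl( L(N,N^{1/2-\eps}) > N/8 \bigr) = O(N^{-\eps}) ,
\]
which is summable over powers of~$2$. So, a.s., $L(N,N^{1/2-\eps}) \leq N/8$
whenever $N$ is a large enough power of~$2$. For large $n$, choose such an $N$ in
$[2n,4n)$. As $N/8 < n/2$, at least $n/2$ of the times $m \in [n,2n)$ have
$|Y_m| > n^{1/2-\eps}$, and so
\[
\Gamma_{2n} - \Gamma_n \geq \frac{n}{2} \cdot
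\frac{\rho \, n^{\gamma/2-\gamma\eps}}{(2n)^\beta}
= 2^{-1-\beta} \rho \, n^{\vartheta-\gamma\eps} .
\]
Letting $\eps \to 0$ along a sequence gives the second bound. Finally, summing
the first bound gives $\Gamma_n \leq n^{\vartheta+o(1)}$, because $\vartheta>0$,
and the second bound at $\lfloor n/2 \rfloor$ gives
$\Gamma_n \geq n^{\vartheta+o(1)}$.
\end{proof}

\section{Pathwise asymptotics for the horizontal process}
\label{sec:X}

\subsection{Removing the noise}

The hypotheses of Theorem~\ref{thm:main} are in force throughout this section.
The condition $1+\gamma > \alpha^+ + 2\beta$ can be rewritten as
\begin{equation}
\label{eq:condition}
\frac{\vartheta}{1+\alpha^+} > \frac{1}{2} .
\end{equation}
Take the Doob decomposition
\[
1 + X_n = A_n + M_n, \text{ where }
M_n := \sum_{m=0}^{n-1} \bigl( \xi^{(1)}_{m+1}
- \Exp ( \xi^{(1)}_{m+1} \mid \cF_m ) \bigr) .
\]
By~\eqref{eq:dynamics} and (M), a.s., for all $n \in \ZP$,
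\begin{equation}
\label{eq:A-increment}
(1+X_n)^\alpha \Delta A_n \geq w_n, \text{ with equality if } X_n > B .
\end{equation}
In particular, $A$ is non-decreasing, and $A_0 = 1+X_0 \geq 1$. By (B), the
martingale $M$ has $|\Delta M_n| \leq 2B$, so it obeys~\eqref{eq:diffusive}.

Fix a sample path on which~\eqref{eq:w-bounds}, \eqref{eq:diffusive},
and~\eqref{eq:A-increment} hold. From here on the argument is deterministic.

\begin{lemma}
\label{lem:noise}
We have $A_n \geq n^{\vartheta/(1+\alpha^+)+o(1)}$, $X_n \sim A_n$, and
\begin{equation}
\label{eq:A-recursion}
A_n^\alpha \Delta A_n = (1+o(1)) w_n .
\end{equation}
\end{lemma}
\begin{proof}
For $m \leq n$, monotonicity of $A$ gives $1 \leq 1+X_m \leq A_n + M_n^*$.
Summing~\eqref{eq:A-increment},
\begin{equation}
\label{eq:key}
\Gamma_n \leq (A_n+M_n^*)^{\alpha^+} \sum_{m=0}^{n-1} \Delta A_m
\leq (A_n+M_n^*)^{1+\alpha^+} .
\end{equation}
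Thus $A_n + M_n^* \geq n^{\vartheta/(1+\alpha^+)+o(1)}$, by~\eqref{eq:w-bounds}.
Since $M_n^* \leq n^{1/2+o(1)}$, it follows from~\eqref{eq:condition} that $A_n$
alone obeys the same lower bound, and that $M_n^* = o(A_n)$. Hence
$X_n \sim 1+X_n \sim A_n \to \infty$. In particular, equality holds
in~\eqref{eq:A-increment} for all large $n$, which gives~\eqref{eq:A-recursion}.
\end{proof}

\subsection{The lower bound}

\begin{lemma}
\label{lem:lower}
We have $A_n \geq n^{\chi+o(1)}$.
\end{lemma}
\begin{proof}
For $\alpha \geq 0$ this is part of Lemma~\ref{lem:noise}. For $\alpha<0$,
\eqref{eq:A-recursion} and monotonicity of $A$ show that, for all large~$n$,
\[
A_{2n+1} \geq A_{2n} \geq \sum_{m=n}^{2n-1} \Delta A_m
\geq \frac{1}{2} A_n^{|\alpha|} (\Gamma_{2n} - \Gamma_n) .
\]
Take logarithms, divide by $\log n$, and use~\eqref{eq:w-bounds}. We find that
$\ell := \liminf_{n \to \infty} \log A_n / \log n \in [0,\infty]$ satisfies
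$\ell \geq |\alpha| \ell + \vartheta$. Whether or not $\ell$ is finite, this
implies $\ell \geq \vartheta/(1-|\alpha|) = \chi$.
\end{proof}

\subsection{Summing the increments}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:A-recursion}, \eqref{eq:w-bounds}, and Lemma~\ref{lem:lower},
\[
0 \leq \frac{\Delta A_n}{A_n} = (1+o(1)) \frac{w_n}{A_n^{1+\alpha}}
\leq n^{\vartheta - 1 - (1+\alpha)\chi + o(1)} = n^{-1+o(1)} ,
\]
so $A_{n+1} \sim A_n$. The mean value theorem and~\eqref{eq:A-recursion} now give
\[
A_{n+1}^{1+\alpha} - A_n^{1+\alpha}
= (1+\alpha+o(1)) A_n^\alpha \Delta A_n = (1+\alpha+o(1)) w_n .
\]
The $w_n$ are non-negative and $\Gamma_n \to \infty$, so summing yields
$A_n^{1+\alpha} \sim (1+\alpha) \Gamma_n$. As $X_n \sim A_n$, this
is~\eqref{eq:ratio-limit}. As $\Gamma_n = n^{\vartheta+o(1)}$, it
implies~\eqref{eq:log-limit}.
\end{proof}

\appendix

\section{Weak convergence of the path-sums}
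\label{sec:weak}

We use the martingale invariance principle in the following form, a special case
of~\cite[Theorem~2.1(ii)]{whitt}. Suppose that $Y$ is a martingale with fixed
$Y_0$ and uniformly bounded increments, and that
$n^{-1} \sum_{m<n} \Exp ( (\Delta Y_m)^2 \mid \cF_m ) \to \sigma^2$ in
probability. Then $y_n(t) := n^{-1/2} Y_{\lfloor nt \rfloor}$ converges weakly to
$\sigma b$ in the Skorokhod space $D[0,1]$.

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
The conditional variances are at most $B^2$, so they converge to $\sigma^2$ in
$L^1$, and so do their averages. Hence the invariance principle applies.
By~\eqref{eq:w-def},
\[
n^{-\vartheta} \Gamma_n = \rho \int_0^1
\Bigl( \frac{1+\lfloor nt \rfloor}{n} \Bigr)^{-\beta} |y_n(t)|^\gamma \, \ud t .
\]
Fix $\eta \in (0,1)$. On $[\eta,1]$ the first factor of the integrand tends
uniformly to $t^{-\beta}$. By the continuous mapping theorem, the contribution of
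$[\eta,1]$ therefore converges in law to
\[
I_\eta := \rho \sigma^\gamma \int_\eta^1 t^{-\beta} |b_t|^\gamma \, \ud t .
\]
Integrating~\eqref{eq:azuma} gives $\Exp |Y_m|^\gamma = O(m^{\gamma/2})$, so
$\Exp \Gamma_k \leq C k^\vartheta$ for some constant $C$ and all $k \in \N$. The
contribution of $[0,\eta]$ thus has mean at most
$n^{-\vartheta} \Exp \Gamma_{\lceil \eta n \rceil} \leq C (\eta + 1/n)^\vartheta$.
Also $I_\eta \uparrow I_0$ as $\eta \downarrow 0$, and $\Exp I_0 < \infty$ because
$\vartheta>0$. Letting $n \to \infty$ and then $\eta \to 0$, we conclude that
$n^{-\vartheta} \Gamma_n \tod I_0$. The corollary now follows
from~\eqref{eq:ratio-limit} and Slutsky's theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{azuma}
K.~Azuma, Weighted sums of certain dependent random variables.
\emph{T\^ohoku Math.\ J.} \textbf{19} (1967) 357--367.

\bibitem{bcmw}
M.~Bre\v{s}ar, C.~da Costa, A.~Mijatovi\'c, and A.~Wade,
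Superdiffusive limits for stochastic kinetics driven by self-similar drifts.
arXiv:2401.11863.

\bibitem{cmsw}
C.~da Costa, M.~Menshikov, V.~Shcherbakov, and A.~Wade,
Superdiffusive planar random walks with polynomial space-time drifts.
\emph{Stochastic Process.\ Appl.} \textbf{176} (2024) 104420. arXiv:2401.07813.

\bibitem{go}
M.~Gradinaru and Y.~Offret,
Existence and asymptotic behaviour of some time-inhomogeneous diffusions.
\emph{Ann.\ Inst.\ Henri Poincar\'e Probab.\ Stat.} \textbf{49} (2013) 182--207.

\bibitem{hoeffding}
W.~Hoeffding, Probability inequalities for sums of bounded random variables.
\emph{J.\ Amer.\ Statist.\ Assoc.} \textbf{58} (1963) 13--30.

\bibitem{mv}
M.~Menshikov and S.~Volkov,
Urn-related random walk with drift $\rho x^\alpha/t^\beta$.
\emph{Electron.\ J.\ Probab.} \textbf{13} (2008) 944--960.

\bibitem{mw}
M.V.~Menshikov and A.R.~Wade,
Rate of escape and central limit theorem for the supercritical Lamperti problem.
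\emph{Stochastic Process.\ Appl.} \textbf{120} (2010) 2078--2099.

\bibitem{nn}
N.P.N.~Ngoc and T.-M.~Nguyen,
Limit theorems for random walks with spatio-temporal drift. arXiv:2605.17725.

\bibitem{ry}
D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}.
3rd ed., Springer, Berlin, 1999.

\bibitem{whitt}
W.~Whitt, Proofs of the martingale FCLT.
\emph{Probab.\ Surv.} \textbf{4} (2007) 268--302.

\end{thebibliography}

\end{document}
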